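\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\muShv}{\mu\mathrm{Shv}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Open}{\mathrm{Open}}
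\newcommand{\Maps}{\mathrm{Maps}}
\newcommand{\Ss}{\mathrm{SS}}
\newcommand{\sj}{\mathrm{ss}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[A spectral cocycle for microlocal sheaf categories]{A spectral cocycle for microlocal sheaf categories and the $J$-homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L\to T^*X$ be a Lagrangian immersion and $\bk$ an $\bE_2$-ring spectrum. By a theorem of X.~Jin, the sheaf of microlocal categories on $L$ is classified by the stable Gauss map followed by the delooped $J$-homomorphism. We give a short proof. The eigenvalues of the tangent planes of $L$ define a cover by $\dim X+1$ open sets. On each of them we write down a generator by one quadratic formula, and we compare two generators by adding vectors. The transition objects are inverse Thom spectra of sums of eigenspaces, and the higher coherences follow from the associativity of addition.
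\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth manifold $X$ of dimension $n$, a smooth Lagrangian immersion $L\to T^*X$, and an $\bE_2$-ring spectrum $\bk$. The microlocal theory of Kashiwara--Schapira produces a sheaf of $\bk$-linear categories $\muShv_L$ on $L$. It is locally equivalent to the constant sheaf with fiber $\Mod(\bk)$, so it has a classifying map
\begin{equation}\label{eq:classify}
L\longrightarrow B\Pic(\bk).
\end{equation}
The purpose of this paper is to give a short proof of the following description of this map.

\begin{thm}[Jin \cite{Jin2}; see Theorem \ref{thm:main} for the precise form]\label{thm:intro}
Up to homotopy, and up to the canonical involution of $U/O$, the map \eqref{eq:classify} is the composite
\[
L\xrightarrow{\ \gamma\ }U/O\xrightarrow{\ BJ\ }B\Pic(\bS)\longrightarrow B\Pic(\bk)
\]
of the stable Gauss map, the delooped $J$-homomorphism, and the map induced by the unit $\bS\to\bk$.
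\end{thm}

\subsection{Motivations and earlier work}
The map \eqref{eq:classify} is the first obstruction to quantizing $L$ by a sheaf of microlocal rank one. For ordinary rings it was computed by Guillermou \cite{Guillermou}, and Theorem \ref{thm:intro} was predicted by Jin--Treumann \cite{JiTr}. Nadler--Shende \cite{NaSh} show that \eqref{eq:classify} comes from a universal map out of $U/O$. Over $\bS$ they refer to Jin for the identification of that map, as do Courte--Shende \cite{CoSh} in their classification of generating functions.

The only earlier proof that we know occupies the two papers \cite{Jin1,Jin2}. The first quantizes a Hamiltonian action of $\coprod_r BO(r)$, using commutative algebras and their modules in an $(\infty,2)$-category of correspondences. The second organizes the stabilized local trivializations of $\muShv_L$ into an $\infty$-category $\mathsf{QHam}_L(U/O)$, and concludes by Kan extension and group completion. We use no result of either paper. Instead of treating all local trivializations at once, we choose $n+1$ of them, for which the gluing can be seen directly.

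\subsection{Sketch of the proof of Theorem \ref{thm:intro}}
A rescaling argument replaces $L$ by its family of tangent planes $\ell$. A linear Lagrangian is a symmetric matrix with eigenvalues in $\bR\cup\{\infty\}$. Let $U_c\subset L$ be the open set where $c$ is not an eigenvalue. For $c\le c'$, let $E_{cc'}$ be the vector bundle on $U_c\cap U_{c'}$ spanned by the eigenvectors with eigenvalue between $c$ and $c'$. These bundles form a \v{C}ech cocycle, and under Bott periodicity this cocycle is the Gauss map.

Over $U_c$, the plane $\ell$ has the generating function
\[
\Phi_c(q,y)=w\cdot q-\tfrac12\, w\cdot u+\tfrac c2\,|q-u|^2,\qquad y=(u,w)\in\ell .
\]
Put $Z_c=\{t\le\Phi_c\}$. Compactly supported cochains of $Z_c$ in the $y$-direction form a sheaf $F_c$, which trivializes $\muShv_L$ over $U_c$. The main observation is the following.

\begin{prop}[see Proposition \ref{prop:key}]
Addition $(y,e)\mapsto y+e$ is a proper map $Z_c\times_L E_{cc'}\to Z_{c'}$, and it induces an isomorphism $F_{c'}\simeq F_c\otimes \bS^{-E_{cc'}}$.
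\end{prop}

These are maps of topological spaces, and they compose strictly. So the cocycle $\bS^{-E_{cc'}}$ classifies $\muShv_L$, which is the theorem.

Several ingredients are borrowed. The use of Harris's model \cite{Harris} for $U/O$, the passage to tangent planes (credited in \cite{Jin2} to lectures of Tamarkin), and the idea that $J$ arises from translating along a vector bundle all appear in \cite{Jin1,Jin2}. The cover $U_c$ and the bundles $E_{cc'}$ are real analogues of those defining the basic gerbe on a unitary group \cite{MuSt}; compare the twisted spectra of Douglas \cite{Douglas}. The $\Phi_c$ are classical Legendre transforms. They play the role of a twisted generating function in the sense of \cite{ACGK}, with inequalities in place of the gluing equations. What we add is the comparison map above and the resulting proof.

\subsection{Organization}
Section \ref{sec:Bott} expresses $BJ\circ\gamma$ by a cocycle. Section \ref{sec:microlocal} collects the sheaf theory and reduces to tangent planes. Section \ref{sec:proof} constructs the generators and proves the theorem.

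\section{Geometry of $U/O$ and the spectral cocycle}\label{sec:Bott}

\subsection{Eigenspaces of linear Lagrangians}\label{subsec:eigen}
For a Euclidean space $V$, identify $T^*V=V\oplus V$ with $V\otimes\bC$ by $(q,p)\mapsto q+ip$. A linear Lagrangian $\ell$ determines an orthogonal decomposition $V=\bigoplus_{a\in\bR\cup\{\infty\}}V_a$ such that
\[
\ell=\bigoplus_a\ell_a,\qquad \ell_a=\{(u,au):u\in V_a\}\quad(a\ne\infty),\qquad \ell_\infty=0\oplus V_\infty .
\]
Indeed, write $\ell=gV$ with $g$ unitary and diagonalize the symmetric unitary operator $gg^T$. It depends only on $\ell$, and acts on $V_a$ by $e^{2i\arctan a}$. We call $a$ an \emph{eigenvalue} of $\ell$ if $V_a\neq0$.

Choose a Riemannian metric on $X$. Let $\pi:L\to X$ be the projection and $V=\pi^*TX$. The Levi-Civita connection identifies $TL$ with a Lagrangian subbundle $\ell\subset V\oplus V$. After choosing an isometric embedding $V\subset L\times\bR^N$, the stable Gauss map is
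\[
\gamma(x)=\ell_x\oplus iV_x^\perp\ \in\ U(N)/O(N)\subset U/O .
\]
The summand $iV_x^\perp$ only contributes the eigenvalue $\infty$.

For $c\in\{0,1,\dots,n\}$ let $U_c\subset L$ be the open set where $c$ is not an eigenvalue of $\ell_x$. These sets cover $L$, because $\ell_x$ has at most $n$ eigenvalues. For $c\le c'$,
\[
E_{cc'}=\bigoplus_{c<a<c'}\ell_a
\]
is a subbundle of $\ell$ over $U_c\cap U_{c'}$. We have $E_{cc}=0$, and on triple intersections addition is an isomorphism $E_{cc'}\oplus E_{c'c''}\to E_{cc''}$. The projection $\ell\to V$ identifies $E_{cc'}$ with $\bigoplus_{c<a<c'}V_a\subset\bR^N$, compatibly with addition.

\subsection{Bott periodicity and the map $BJ$}
Let $G_m$ be the space of $m$-tuples of mutually orthogonal finite-dimensional subspaces of $\bR^\infty$. These form a simplicial space: the outer faces drop the first or last entry, the inner faces add two neighbors, and the degeneracies insert $0$. It models the bar construction of $\coprod_rBO(r)$, so $|G_\bullet|\simeq B(\bZ\times BO)$. Bott periodicity, in the form of \cite{Harris}, is the homeomorphism $H:|G_\bullet|\to U/O$ given in barycentric coordinates by
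\[
H(E_1,\dots,E_m;\lambda_0,\dots,\lambda_m)=\bigoplus_{j=1}^m e^{-i\pi(\lambda_j+\dots+\lambda_m)}E_j\ \oplus\ (E_1+\dots+E_m)^\perp .
\]
Thus the edge $E\in G_1$ is the loop with eigenvalue $-\tan(\pi s)$ on $E$, $0\le s\le1$, as in \cite{Jin2}.

The $J$-homomorphism is the symmetric monoidal functor $E\mapsto\bS^E$ that takes a vector space to the suspension spectrum of its one-point compactification, and a vector bundle to the corresponding local system. It gives a simplicial map from $G_\bullet$ to the bar construction $\Pic(\bS)^\bullet$. The realization of this map, composed with $H^{-1}$, is the infinite loop map $BJ:U/O\to B\Pic(\bS)$.

Let $\check C_\bullet$ be the ordered \v{C}ech nerve of our cover,
\[
\check C_m=\coprod_{c_0\le\dots\le c_m}U_{c_0}\cap\dots\cap U_{c_m}.
\]
The projection $\epsilon:|\check C_\bullet|\to L$ is a homotopy equivalence \cite[Proposition 4.1]{Segal}. The tuples $(E_{c_0c_1},\dots,E_{c_{m-1}c_m})$ define a simplicial map $E:\check C_\bullet\to G_\bullet$.

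\begin{lemma}\label{lemma:gauss}
The maps $H\circ|E|$ and $\gamma\circ\epsilon$ are homotopic.
\end{lemma}
\begin{proof}
Take a point $(x;c_0,\dots,c_m;\lambda)$ of $\check C_m\times\Delta^m$, and let $V_a\subset\bR^N$ be the eigenspaces of $\gamma(x)$. For $s\in[0,1]$ put
\[
\phi_s(a)=(1-s)\Big(\frac12-\frac{\arctan a}{\pi}\Big)+s\sum_{j:\ c_j>a}\lambda_j .
\]
This tends to $1$ as $a\to-\infty$ and to $0$ as $a\to+\infty$. So it defines a function $\bR\cup\{\infty\}\to\bR/\bZ$ that is continuous away from the $c_j$, and the $c_j$ are not eigenvalues of $\gamma(x)$. By continuity of the functional calculus, the Lagrangian
\[
\bigoplus_a e^{-i\pi\phi_s(a)}V_a
\]
depends continuously on $(x,\lambda,s)$. The formula respects faces and degeneracies, so it defines a homotopy on $|\check C_\bullet|$. At $s=1$ it is $H\circ|E|$. At $s=0$ it is $e^{-i\pi/2}\gamma(x)$, and multiplication by $e^{-i\pi/2}$ is homotopic to the identity of $U(N)/O(N)$.
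\end{proof}

Let $\vartheta$ be the canonical involution $\ell\mapsto\bar\ell$ of $U/O$. It is a homotopy inverse for direct sum, since $\ell\oplus\bar\ell$ always lies in the contractible set of Lagrangians transverse to $\{(z,\overline{iz})\}$. As $BJ$ is an infinite loop map, $BJ\circ\vartheta$ is the delooping of $E\mapsto\bS^{-E}$. This gives:

\begin{cor}\label{cor:cocycle}
The map $BJ\circ\vartheta\circ\gamma\circ\epsilon$ is homotopic to the realization of the simplicial map
$(\bS^{-E_{c_0c_1}},\dots,\bS^{-E_{c_{m-1}c_m}}):\check C_\bullet\to\Pic(\bS)^\bullet$. \qed
\end{cor}

\section{Microlocal sheaf categories for Lagrangian immersions}\label{sec:microlocal}

\subsection{Background on microlocal sheaves}
We write $\Shv(-;\bk)$ for sheaves of $\bk$-modules and $\Ss$ for singular support. A $\bk$-linear category is a right module over the monoidal category $\Mod(\bk)$. For a manifold $M$, embed $J^1M$ in $T^*(M\times\bR_t)$ by sending $(q,p,t)$ to the covector $p\,dq-dt$. For a sheaf $F$ on $M\times\bR$, put $\sj(F)=\Ss(F)\cap J^1M$.

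For a Legendrian submanifold $\Lambda\subset J^1M$, the sheaf of categories $\muShv_\Lambda$ is the sheafification of
\[
U\longmapsto\varinjlim_{\Omega}\ \{F:\sj(F)\cap\Omega\subset U\}\big/\{F:\sj(F)\cap\Omega=\emptyset\},
\]
where $\Omega$ runs over the open subsets of $J^1M$ in which $U$ is closed. Its stalk at $P$ is the category of sheaves with $\sj(F)\subset\Lambda$ near $P$, modulo those with $P\notin\sj(F)$. Call a section $F$ a \emph{generator} if $N\mapsto F\otimes N$ is an equivalence from $\Mod(\bk)$ to each stalk. Equivalences of sheaves on a manifold are detected on stalks, so a generator is the same as a $\bk$-linear trivialization.

Besides base change and the projection and K\"unneth formulas \cite{Volpe}, we use three standard facts. The references to \cite{KS} concern ordinary rings; for spectra see \cite{JiTr,RoSc}.
\begin{itemize}
\item[(F1)] If $f$ is a submersion, then $\Ss(f^*F)$ is the pullback of $\Ss(F)$. If $f$ is proper on the support of $F$, then $\Ss(f_!F)\subset\{(f(z),\xi):(z,f^*\xi)\in\Ss(F)\}$ \cite[Propositions 5.4.4 and 5.4.5]{KS}.
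\item[(F2)] The sheaves with singular support in a given closed conic set form a stable subcategory closed under colimits \cite[Proposition 5.1.3 and Exercise V.7]{KS}.
\item[(F3)] If $\Lambda$ is the $1$-jet of a function $g$, then $\bk_{\{t\le g\}}$ is a generator of $\muShv_\Lambda$ \cite[Theorem 6.1.2 and Proposition 6.6.1]{KS}.
\end{itemize}

\subsection{Local generators}
The next lemma is a special case of the quantization of contact transformations \cite[Chapter VII]{KS}. We include a proof, by Tamarkin's Fourier transform \cite{Tamarkin}.

Let $B$ be a manifold, $c\in\bR$, and $g$ a smooth function on $B\times\bR^n$. Put
\begin{equation}\label{eq:model}
\Phi(b,q,v)=\tfrac c2|q|^2+q\cdot v+g(b,v),\qquad q,v\in\bR^n .
\end{equation}
It generates the Legendrian $\Lambda_\Phi=\{(b,q;\partial_b\Phi,\partial_q\Phi;\Phi):\partial_v\Phi=0\}\subset J^1(B\times\bR^n)$. Let $F_\Phi=\rho_!\bk_{\{t\le\Phi\}}$, where $\rho$ forgets $v$.

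\begin{lemma}\label{lemma:model}
We have $\sj(F_\Phi)\subset\Lambda_\Phi$, and $F_\Phi$ is a generator of $\muShv_{\Lambda_\Phi}$.
\end{lemma}
\begin{proof}
After the change of variable $t\mapsto t-\frac c2|q|^2$ we may assume $c=0$. For a sheaf $G$ in the variables $(b,v,t)$ put $TG=\rho_!\sigma^*G$, where $\sigma(b,q,v,t)=(b,v,t-q\cdot v)$. Define $T'$ in the opposite direction by exchanging the roles of $q$ and $v$ and using $t+q\cdot v$. Both functors are $\bk$-linear. Let $\chi$ be the diffeomorphism of jet spaces
\[
\chi(b,v;\beta,\eta;t)=(b,-\eta;\beta,v;t-\eta\cdot v).
\]
Then $T$ takes $\bk_{\{t\le g\}}$ to $F_\Phi$, and $\chi$ takes the $1$-jet of $g$ to $\Lambda_\Phi$. In view of (F3), it suffices to prove the following two claims and their analogues with $T,T'$ exchanged and $\chi$ inverted. The analogues have the same proofs.

(i) \emph{$\sj(TG)\subset\chi(\sj(G))$.} If the support of $G$ is bounded in $v$, this is (F1). In general, let $D$ be a closed ball in the $v$-space. The fiber of $G\to G_D$ is the colimit of the sheaves $G_{\{v\notin D,\ |v|<R\}}$ as $R\to\infty$. By the bounded case, the transform of each of them has no singular support in the open set $\{p\in\operatorname{int}D\}$. By (F2) the same holds for the colimit. So in this open set $\sj(TG)$ agrees with $\sj(TG_D)$, which lies in $\chi(\sj(G))$ there. Now let $D$ grow.

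(ii) \emph{There is a natural map $T'TG\to G[-n]$ whose fiber has empty $\sj$.} By base change, $T'TG$ is the $!$-pushforward, along the variables $(q,v)$, of the pullback of $G$ by
\[
(b,v',t,q,v)\longmapsto(b,\,v,\,t+q\cdot(v'-v)).
\]
The closed set $\{v=v'\}$ contributes $G[-n]$. On its complement, the substitution $q\mapsto q-t(v'-v)/|v'-v|^2$ removes the dependence on $t$. So the complement contributes a sheaf pulled back along the projection that forgets $t$, and this has empty $\sj$ by (F1).
\end{proof}

\begin{cor}\label{cor:local}
Let $\Lambda\subset J^1M$ be a Legendrian submanifold.
\begin{itemize}
\item[(a)] The sheaf $\muShv_\Lambda$ has generators locally. In particular it is locally constant.
\item[(b)] Let $\Theta:M'\times\bR\to M\times\bR$ have the form $\Theta(z,t)=(\theta(z),t+h(z))$ with $\theta$ a submersion. Let $\Theta^*\Lambda\subset J^1M'$ consist of the pullbacks of the covectors in $\Lambda$. Then $\Theta^*$ is an equivalence from the inverse image of $\muShv_\Lambda$ under $\Theta^*\Lambda\to\Lambda$ to $\muShv_{\Theta^*\Lambda}$.
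\end{itemize}
\end{cor}
\begin{proof}
Both statements are local. Take coordinates on $M$, and choose $c$ that is not an eigenvalue of the tangent plane at the given point of $\Lambda$. Then $v=p-cq$ is a local coordinate on $\Lambda$. The function $g=t-\frac c2|q|^2-q\cdot v$ on $\Lambda$ satisfies $dg=-q\,dv$. Hence $\Lambda$ is locally of the form $\Lambda_\Phi$ with $B$ a point, which proves (a).

In suitable local coordinates $\Theta$ is a projection $B\times M\times\bR\to M\times\bR$. Then $\Theta^*F_\Phi$ is the sheaf of Lemma \ref{lemma:model} for the same $\Phi$, viewed as independent of $b\in B$. So $\Theta^*$ takes a generator to a generator, which proves (b).
\end{proof}

\subsection{The sheaf $\muShv_L$ and its classifying map}\label{subsec:classify}
A small open set $U\subset L$ is embedded, and $p\,dq$ has a primitive $f$ on it. This gives a Legendrian lift $\Lambda_U\subset J^1X$. Two lifts differ locally by a translation in $t$, and $\muShv_L$ is obtained by gluing the sheaves $\muShv_{\Lambda_U}$ along these translations.

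The generators form a sheaf of spaces $\cP$ on $L$. By Corollary \ref{cor:local}(a), it is a right torsor under the constant sheaf $\Pic(\bk)$. So the bar construction $\cP\times\Pic(\bk)^\bullet$ realizes to the terminal sheaf. Its projection to $\Pic(\bk)^\bullet$ therefore realizes to a section of the constant sheaf $B\Pic(\bk)$, and this section is the classifying map \eqref{eq:classify}.

It follows that a simplicial map $\check C_\bullet\to\Pic(\bk)^\bullet$ represents the classifying map as soon as it lifts to
\begin{equation}\label{eq:lift}
\check C_\bullet\longrightarrow\cP\times\Pic(\bk)^\bullet .
\end{equation}
This is the usual convention for principal bundles: a cocycle $P_{cc'}$ is realized by local frames with $F_{c'}\simeq F_c\otimes P_{cc'}$.

\subsection{Passing to the tangent planes}\label{subsec:linear}
Let $W\to B$ be a vector bundle, and let $\cL=(L_b)_{b\in B}$ be a smooth family of Lagrangian germs at the origins of the spaces $T^*W_b$. Let $h$ be the function on $\bigcup_bL_b$ that restricts on each $L_b$ to the primitive of $p\,dq$ vanishing at the origin. In a local trivialization of $W$, the form $dh-p\,dq$ vanishes on each $L_b$, so it equals $\beta\,db$ for a unique $\beta$. The points $(b,q;\beta,p;h)$ form a Legendrian germ
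\[
\Lambda(\cL)\subset J^1W .
\]
It is the only one whose slice over each $b$ is $L_b$ with the primitive $h$. It contains $B$, embedded as $\{q=p=\beta=t=0\}$. Let $\mu(\cL)$ be the restriction of $\muShv_{\Lambda(\cL)}$ to $B$. This applies in particular to the family $\ell$ of Subsection \ref{subsec:eigen}, with $B=L$ and $W=V$.

\begin{prop}\label{prop:linear}
There is a $\bk$-linear equivalence $\muShv_L\simeq\mu(\ell)$.
\end{prop}
\begin{proof}
For $x\in L$, let $\xi_x\in V_x^*$ be the corresponding covector. Transport the germ of $L$ at $x$ to $T^*V_x$ by $\exp_{\pi(x)}$ and translate it by $-\xi_x$. This gives a Lagrangian germ $L_x$ at the origin, with tangent plane $\ell_x$. Put $\cL=(L_x)_{x\in L}$.

Let $f$ be a primitive on a small open set $U\subset L$. Near the zero section of $V|_U$ consider the submersion
\[
\Theta(x,q,t)=\big(\exp_{\pi(x)}q,\ t+f(x)+\xi_x\cdot q\big)\in X\times\bR .
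\]
The slice of $\Theta^*\Lambda_U$ over $x$ is $L_x$ with the primitive $f-f(x)-\xi_x\cdot q$. Hence $\Theta^*\Lambda_U=\Lambda(\cL)$ near $U$, and the point $x\in\Lambda(\cL)$ maps to $x\in\Lambda_U$. By Corollary \ref{cor:local}(b), $\Theta^*$ is an equivalence $\muShv_L|_U\simeq\mu(\cL)|_U$. Adding a constant to $f$ composes $\Theta$ with the translation used to glue $\muShv_L$. So these equivalences glue to $\muShv_L\simeq\mu(\cL)$.

Each $L_x$ is the graph of a map $\psi_x:\ell_x\to\ell_x^\perp$ vanishing to second order at $0$. The graphs of $r^{-1}\psi_x(r\,\cdot)$ form a family of Lagrangian germs that is smooth in $(x,r)$, including at $r=0$. It equals $\ell$ at $r=0$ and $\cL$ at $r=1$. Take $r$ to be a smooth function of $s\in\bR$, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. We obtain a family $\widetilde\cL$ over $L\times\bR$. By Corollary \ref{cor:local}(b) for the projection that forgets $s$, the sheaf $\mu(\widetilde\cL)$ restricts to $\mu(\ell)$ at $s=-1$ and to $\mu(\cL)$ at $s=2$. It is locally constant by Corollary \ref{cor:local}(a), so these restrictions are equivalent.
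\end{proof}

\subsection{Compactly supported cochains and $J$}
Let $Y$ be a manifold. Consider the ordinary category of second countable locally compact Hausdorff spaces $\rho:Z\to Y$, with proper maps over $Y$ as morphisms. It is symmetric monoidal under fiber product. Put $C(Z)=\rho_!\bS_Z$. Its stalk at a point is $\Gamma_c$ of the fiber.

\begin{lemma}\label{lemma:C}
The assignment $C$ is a contravariant symmetric monoidal functor, compatible with restriction to open subsets of $Y$. On vector bundles and their isomorphisms it is the symmetric monoidal functor $E\mapsto\bS^{-E}$.
\end{lemma}
\begin{proof}
Sheaf cohomology with constant coefficients is computed by mapping spaces \cite[Section 7.1]{HTT}. So $C(Z)$ is the sheafification of the presheaf of orthogonal spectra whose $j$-th space, over an open set $O\subset Y$, consists of the maps $Z|_O\to S^j$ with support proper over $O$. Such maps can be pulled back along proper maps and smashed together. This makes $C$ a lax symmetric monoidal functor at the point-set level, and the K\"unneth formula says that the structure maps are isomorphisms.

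For a vector bundle $E$, such a map can be evaluated on a section of the fiberwise one-point compactification of $E$. Evaluation commutes with smash products, so it is a symmetric monoidal pairing $C(E)\otimes\bS^E\to\bS_Y$. On the stalk at $y$ it is the isomorphism $\Maps(\bS^{E_y},\bS)\otimes\bS^{E_y}\to\bS$.
\end{proof}

Extension of scalars along $\bS\to\bk$ is monoidal, so $C_\bk(Z)=\rho_!\bk_Z$ is a monoidal functor too. We keep the notation $\bS^{-E}$ for $C_\bk(E)$.

\section{Proof of the main theorem}\label{sec:proof}

Here is the precise form of Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $L\to T^*X$ be a smooth Lagrangian immersion and $\bk$ an $\bE_2$-ring spectrum. The classifying map of $\muShv_L$ is homotopic to
\[
L\xrightarrow{\ \vartheta\circ\gamma\ }U/O\xrightarrow{\ BJ\ }B\Pic(\bS)\longrightarrow B\Pic(\bk).
\]
\end{thm}

\begin{remark}
This is \cite[Theorem 4.1]{Jin2}, where it is phrased for an equivalent model of $\muShv_L$. No compactness, exactness or genericity is assumed. The involution $\vartheta$ reflects the orientation of the Bott loop and the convention of Subsection \ref{subsec:classify}. Reversing either one removes it.
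\end{remark}

By Proposition \ref{prop:linear} we may work with $\mu(\ell)$, and $\cP$ now denotes its sheaf of generators. Write $Y$ for the total space $V\times\bR_t$, with points $(x,q,t)$, and $Y_U$ for its part over an open set $U\subset L$.

\subsection{The generators $F_c$}
For $q\in V_x$ and $y=(u,w)\in\ell_x$ put
\[
\Phi_c(q,y)=w\cdot q-\tfrac12\,w\cdot u+\tfrac c2\,|q-u|^2 .
\]
Define a space over $Y_{U_c}$ and a sheaf on $Y_{U_c}$ by
\[
Z_c=\{(x,q,t,y):x\in U_c,\ t\le\Phi_c(q,y)\},\qquad F_c=C_\bk(Z_c).
\]

\begin{lemma}\label{lemma:generator}
We have $\sj(F_c)\subset\Lambda(\ell)$, and $F_c$ is a generator of $\mu(\ell)$ over $U_c$.
\end{lemma}
\begin{proof}
The map $y\mapsto v=w-cu$ has kernel $\ell_c$, so it is an isomorphism $\ell\to V$ over $U_c$. In this coordinate
\[
\Phi_c=\tfrac c2|q|^2+q\cdot v-\tfrac12\,u\cdot v,
\]
which has the form \eqref{eq:model} in any orthonormal local trivialization of $V$. The vector $u$ is a symmetric linear function of $v$, namely $u_a=v_a/(a-c)$ and $u_\infty=0$. Hence $\partial_v\Phi_c=q-u$. Where this vanishes, $(q,\partial_q\Phi_c)=(u,w)$ and $\Phi_c=\frac12w\cdot u$. The latter is the primitive of $p\,dq$ on $\ell_x$ that vanishes at $0$. So $\Phi_c$ generates $\Lambda(\ell)$, and Lemma \ref{lemma:model} applies.
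\end{proof}

\subsection{Comparing two generators}

\begin{prop}\label{prop:key}
Let $c\le c'$. Over $U_c\cap U_{c'}$, the formula $(x,q,t,y,e)\mapsto(x,q,t,y+e)$ defines a proper map
\begin{equation}\label{eq:add}
Z_c\times_LE_{cc'}\longrightarrow Z_{c'} .
\end{equation}
The induced morphism $F_{c'}\to F_c\otimes\bS^{-E_{cc'}}$ is an isomorphism.
\end{prop}
\begin{proof}
Decompose $q$ and $y$ along the eigenspaces of $\ell_x$. We have $w_a=au_a$ for $a\ne\infty$, and $u_\infty=0$. Completing the square gives
\begin{equation}\label{eq:square}
\Phi_c(q,y)=w_\infty\cdot q_\infty+\frac c2|q_\infty|^2+\sum_{a\neq\infty}\Big(\frac a2|q_a|^2+\frac{c-a}2\,|u_a-q_a|^2\Big).
\end{equation}
Replace $(c,y)$ by $(c',y+e)$ with $e\in E_{cc'}$. For $c<a<c'$, the term $\frac{c-a}2|u_a-q_a|^2$ changes from nonpositive to nonnegative. The remaining terms do not involve $e$, and they do not decrease because $c\le c'$. So $\Phi_c(q,y)\le\Phi_{c'}(q,y+e)$, and \eqref{eq:add} is well defined.

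For properness, write $y=y'+y''$ with $y''\in E_{cc'}$ and $y'$ in the complementary bundle formed by the other $\ell_a$. Suppose that $(x,q,t,y+e)$ stays in a compact set. Then $y'$ is bounded. By \eqref{eq:square}, $\Phi_c$ is a quadratic polynomial in $y''$ with negative definite leading part, and its coefficients are continuous in $(x,q,y')$. So the inequality $t\le\Phi_c$ bounds $y''$. Hence $y$ and $e$ are bounded.

It remains to show that \eqref{eq:add} induces an isomorphism on $\Gamma_c$ of the fibers over each point $(x,q,t)$. Recall that $\Gamma_c$ vanishes on the product of any space with a closed half-line. If $q_\infty\ne0$, the fibers of $Z_c$ and $Z_{c'}$ are such products, since \eqref{eq:square} is then a nonconstant affine function of $w_\infty$. So both sides vanish.

If $q_\infty=0$, translate each $u_a$ by $q_a$ and translate $t$ by $\sum\frac a2|q_a|^2$. These translations do not depend on $c$, and they commute with adding $e$. So we may assume $q=0$. The fiber of $Z_c$ is then
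\[
\{y\in\ell_x:Q_c(y)\ge t\},\qquad Q_c(y)=\frac12\sum_{a\ne\infty}(c-a)|u_a|^2 ,
\]
and likewise for $c'$. If $t>0$, scaling identifies this fiber with $\{Q_c=t\}\times[1,\infty)$, and again both sides vanish. If $t\le0$, the fiber contains the subspace
\[
P_c=\ell_\infty\oplus\bigoplus_{a<c}\ell_a .
\]
Shrinking the components with $a>c$ to zero is a proper deformation retraction of the fiber onto $P_c$. So restriction to $P_c$ is an isomorphism on $\Gamma_c$, and likewise for $P_c\times E_{cc'}$ and $P_{c'}$. Finally, \eqref{eq:add} restricts to the linear isomorphism $P_c\times E_{cc'}\to P_{c'}$.
\end{proof}

\subsection{Gluing the generators}
The maps \eqref{eq:add} are strictly associative and unital. We now translate this into the lift \eqref{eq:lift}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $U\subset L$ open, let $\cZ(U)$ be the category of spaces over $Y_U$ and proper maps, as in Lemma \ref{lemma:C}. The groupoid $\Vect(U)$ of vector bundles on $U$ acts on it by fiber product. The groupoid $\Pic_U$ of invertible local systems of $\bk$-modules on $U$ acts on $\Shv(Y_U;\bk)$ by tensor product. By Lemma \ref{lemma:C}, $C_\bk$ gives a map of bar constructions
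\[
\cZ(U)\times\Vect(U)^m\longrightarrow\big(\Shv(Y_U;\bk)\times\Pic_U^{\,m}\big)^{\op},
\]
natural in $[m]\in\Delta$ and in $U$. Write $\cA\to\cB$ for the corresponding map of coCartesian fibrations over $\Delta^{\op}\times\Open(L)^{\op}$. Note that $\cA$ is an ordinary category.

Let $\cI$ be the category of pairs $(c_0\le\dots\le c_m;\,U)$ with $U\subset U_{c_0}\cap\dots\cap U_{c_m}$. A morphism shrinks $U$ and omits or repeats some of the $c_j$. This is the left fibration over $\Delta^{\op}\times\Open(L)^{\op}$ corresponding to the \v{C}ech nerve. Define $\cI\to\cA$ on objects by
\[
(c_0\le\dots\le c_m;\,U)\longmapsto(Z_{c_0},E_{c_0c_1},\dots,E_{c_{m-1}c_m})|_U .
\]
On morphisms, use addition of vectors in each entry: the maps \eqref{eq:add} in the first entry, and the isomorphisms $E_{cc'}\oplus E_{c'c''}\to E_{cc''}$ in the others. This is a functor between ordinary categories, because addition is associative and unital.

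By Proposition \ref{prop:key}, the composite $\cI\to\cB$ takes every morphism to a coCartesian one. By straightening \cite[Section 3.2]{HTT}, it is therefore a map of simplicial presheaves from the \v{C}ech nerve to the bar construction of $\Pic_U$ acting on the groupoid $\Shv(Y_U;\bk)^\simeq$. Its components are
\[
\big(F_{c_0},\ \bS^{-E_{c_0c_1}},\ \dots,\ \bS^{-E_{c_{m-1}c_m}}\big).
\]
The sheaves $F$ that satisfy $\sj(F)\subset\Lambda(\ell)$ and generate $\mu(\ell)$ form a subpresheaf. It is preserved by $\Pic_U$, it maps equivariantly to $\cP$, and it contains the $F_c$ by Lemma \ref{lemma:generator}. We thus obtain a simplicial map $\check C_\bullet\to\cP\times\Pic(\bk)^\bullet$.

By Lemma \ref{lemma:C}, the projection of this map to $\Pic(\bk)^\bullet$ is the cocycle of Corollary \ref{cor:cocycle} followed by $\Pic(\bS)\to\Pic(\bk)$. By Subsection \ref{subsec:classify}, that cocycle represents the classifying map of $\mu(\ell)\simeq\muShv_L$. Corollary \ref{cor:cocycle} completes the proof.
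\end{proof}

\end{document}
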